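\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fq}{\mathfrak q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bfi}{\mathbf i}
\newcommand{\tr}{\mathrm T}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\fin}{\hfill$\Diamond$}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
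\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Perturbation theory without resolvent estimates]{First-order perturbation theory for extensions of symmetric operators without a priori resolvent estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hadamard variational formula, Lagrangian planes, self-adjoint extensions, embedded eigenvalues, Denjoy--Khintchine integral}

\begin{abstract}
Latushkin and Sukhtaiev derived a Riccati equation for the resolvents and a Hadamard-type formula for the discrete eigenvalues of a differentiable family of self-adjoint extensions, assuming that the resolvents are continuous in the norm of the domain of the trace map. We determine what is true with no such assumption. The whole point spectrum, including embedded eigenvalues and eigenvalues of infinite multiplicity, consists of countably many closed pieces of differentiable curves. Outside a countable set of parameters their slopes are given by the Hadamard-type formula for every eigenvector, and the formula can be integrated along every continuous eigenvalue curve. The Riccati equation holds in the strong operator topology on an open dense set, and in the approximate sense almost everywhere. These results are sharp: we characterize the continuous eigenvalue curves exactly, and show that any closed nowhere dense set is the exceptional set of a linear pencil of boundary conditions.
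\end{abstract}

\maketitle
{\scriptsize\tableofcontents}

\section{Introduction}

\subsection{Overview}
This paper is about self-adjoint boundary value problems in which a parameter enters the operator, the trace map and the boundary condition at the same time. A first-order theory for such problems was developed by Y.~Latushkin and S.~Sukhtaiev \cite{LS}. They consider $H_t=\cA_t+V_t$, where $V_t$ is bounded and $\cA_t$ is a self-adjoint extension of a symmetric operator $A$, determined by a Lagrangian plane and by a trace map defined on a Banach space $\cD\subset\dom(A^*)$. Their main results are a Riccati equation for the resolvents and a Hadamard-type formula for isolated eigenvalues of finite multiplicity \cite[Theorems 3.18 and 3.25]{LS}. Both rest on the assumption
\begin{equation}\label{LShyp}
\big\|(\cA_t-\bfi)^{-1}-(\cA_{t_0}-\bfi)^{-1}\big\|_{\cB(\cH,\cD)}\to0\quad\text{as }t\to t_0,
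\end{equation}
see \cite[Hypothesis 3.16]{LS}. This is automatic for ordinary boundary triplets. For unbounded traces, such as the Dirichlet and Neumann traces of an elliptic operator, it is a condition on the solutions rather than on the data, and it has to be checked separately for each problem.

Our objective is to find out what is true when \eqref{LShyp} is deleted and nothing is put in its place. One would like the formulas to hold at every $t_0$. We show that this is false, even for analytic data and norm continuous resolvents. We then prove that the formulas do hold at most values of the parameter, and that they always hold in integrated form along continuous curves. The eigenvalues need not be isolated or of finite multiplicity, and the additive perturbation need not be bounded. A converse theorem shows that the regularity we obtain for eigenvalue curves cannot be improved.

Let us mention the closest earlier work. The second order expansions in \cite{LS2} concern ordinary boundary triplets. The Hadamard-type formulas of M.~Curran and S.~Sukhtaiev \cite{CS} for canonically symplectic operators, and the spectral flow formulas of X.~Hu, A.~Portaluri and L.~Wu \cite{HPW}, concern finite dimensional boundary spaces. Thus the difficulty caused by unbounded traces does not arise in these papers. The classical theory of T.~Kato \cite[Chapters VII, VIII]{K} deals with holomorphic families or with stable eigenvalues, and A.~Kriegl and P.~Michor \cite{KM} treat families with a common domain and compact resolvent. Curves of embedded eigenvalues have been studied under additional spectral or analyticity assumptions, see, e.g., \cite{AHM,EMR}. Finally, the Robin problem with a large parameter of the attractive sign \cite{CCH} is a familiar case in which a smooth path of boundary conditions gives a singular perturbation.

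\subsection{Description of abstract results}
Let $L_t:\cD\to\cH$ and $\tr_t:\cD\to\fH\times\fH$ be differentiable families of bounded operators related by the Green identity
\begin{equation}\label{green}
\langle L_tu,v\rangle-\langle u,L_tv\rangle=\omega(\tr_tu,\tr_tv),\qquad u,v\in\cD,\ t\in[0,1],
\end{equation}
where $\omega$ is the standard symplectic form. Let $Q_t$ be a differentiable family of orthogonal projections onto Lagrangian planes, and let $H_t$ be $L_t$ with the boundary condition $\tr_tu\in\ran(Q_t)$. We assume that $H_t$ is self-adjoint and that $\tr_t$ has dense range. The setting of \cite{LS} is the case $L_t=A^*+V_t$. The right-hand side of the Hadamard-type formula is the quadratic form of
\begin{equation}\label{form}
\fq_t(u,v):=\langle u,\dot L_tv\rangle+\omega(\dot Q_t\tr_tu,\tr_tv)+\omega(\tr_tu,\dot\tr_tv),\qquad u,v\in\dom(H_t).
\end{equation}

Our main result, Theorem \ref{main}, says that there are countably many closed sets $Z_n\subset[0,1]$ and differentiable functions $f_n$ such that the point spectrum of $H_t$ is
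\[
\spec_{\rm p}(H_t)=\{f_n(t):t\in Z_n\}\quad\text{for every }t\in[0,1].
\]
Moreover, for all $t\in Z_n$ outside a countable set,
\begin{equation}\label{had}
\dot f_n(t)=\fq_t(u,u)\quad\text{for every normalized }u\in\ker(H_t-f_n(t)).
\end{equation}
If $\cD$ is reflexive, this is true even without self-adjointness of $H_t$. In Theorem \ref{curves} we deduce that every continuous eigenvalue curve $\lambda$, with any choice of normalized eigenvectors $u_t$, satisfies
\begin{equation}\label{inthad}
\lambda(b)-\lambda(a)=\int_a^b\fq_t(u_t,u_t)\,dt.
\end{equation}
The integral is that of Denjoy and Khintchine. It is a Lebesgue integral if the integrand is bounded on one side. In particular, the monotonicity of continuous eigenvalue curves can be read off from the sign of $\fq_t$ with no estimates at all.

For the resolvents $R_t(\zeta)=(H_t-\zeta)^{-1}$ the key observation is that $t\mapsto\|\tr_tR_t(\bfi)\|$ is lower semicontinuous. Since this function is finite, it is locally bounded on an open dense set $\cU$. On $\cU$ we obtain the Riccati equation, in the strong operator topology, and the Kato selection theorem for discrete eigenvalues. Both hold almost everywhere in the approximate sense. See Theorems \ref{local} and \ref{global}. The first of these contains the Riccati equation and the Hadamard-type formula of \cite{LS} as the special case in which \eqref{LShyp} holds.

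\subsection{Summary of examples and applications}
The examples in Section \ref{sec5} all lie within the setting of \cite{LS}, with a fixed trace map and constant $V_t$.

$\bullet$ A continuous function is an eigenvalue curve of some family if and only if $[0,1]$ is covered by countably many closed sets on each of which it agrees with a differentiable function (Theorem \ref{converse}). This is a characterization for differentiable data. We do not characterize the curves that arise from $C^\infty$ or analytic data.

$\bullet$ The exceptional set in \eqref{had} is needed: the data, the resolvent and the lowest eigenvalue can all be $C^\infty$ while the formula gives a wrong slope (Example \ref{wrong}).

$\bullet$ The lowest eigenvalue can fail to be differentiable on any given closed nowhere dense set, in particular on a set of positive measure. This happens for the Laplacian on a disc (Example \ref{disc}) and for a linear pencil of boundary conditions (Example \ref{pencil}). In the first example, \eqref{inthad} is not a Lebesgue integral.

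$\bullet$ The norm version of the Riccati equation can fail at every point, even if $\cU=[0,1]$ (Example \ref{nonorm}).

In Section \ref{sec6} we show that almost every spectral level is crossed only regularly, and we treat Robin conditions with arbitrary measurable coefficients on Lipschitz domains.

\smallskip
{\bf Organization of the paper.} Section \ref{sec2} contains the hypotheses and the basic identities. Resolvents are treated in Section \ref{sec3} and eigenvalues in Section \ref{sec4}. Section \ref{sec5} is devoted to optimality and Section \ref{sec6} to applications.

\smallskip
{\bf Notation.} Scalar products are linear in the first argument, $\wto$ denotes weak convergence, and a dot denotes $d/dt$. Finite sets count as countable, and topological notions for subsets of $[0,1]$ are relative to $[0,1]$. On $\fH\times\fH$ we put $J(x_1,x_2)=(x_2,-x_1)$ and $\omega(x,y)=\langle Jx,y\rangle$. A subspace $\cF$ is Lagrangian if it equals its $\omega$-annihilator, that is, if $J\cF=\cF^\perp$. Statement numbers in \cite{LS} refer to the arXiv version.

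\section{Symplectic difference formulas}\label{sec2}

Let $\cH$ and $\fH$ be complex separable Hilbert spaces, and let $\cD$ be a Banach space continuously embedded in $\cH$. The following hypothesis is in force throughout.

\begin{hypothesis}\label{h1}
The maps $t\mapsto L_t\in\cB(\cD,\cH)$, $t\mapsto\tr_t\in\cB(\cD,\fH\times\fH)$ and $t\mapsto Q_t\in\cB(\fH\times\fH)$ are differentiable in norm at every $t\in[0,1]$. The Green identity \eqref{green} holds, and $Q_t$ is the orthogonal projection onto a Lagrangian plane $\cF_t$. We denote by $H_t$ the restriction of $L_t$ to $\dom(H_t):=\{u\in\cD:\tr_tu\in\cF_t\}$.
\end{hypothesis}

By \eqref{green}, $H_t$ is symmetric. Hence its eigenvalues are real, and eigenvectors with different eigenvalues are orthogonal.

\begin{hypothesis}\label{h2}
In addition to Hypothesis \ref{h1}, $H_t$ is self-adjoint and $\tr_t$ has dense range for every $t\in[0,1]$.
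\end{hypothesis}

\begin{remark}\label{compare}
In \cite[Hypothesis 3.4]{LS} one is given trace maps $\tr_t$ with dense range and self-adjoint extensions $\cA_t$ of $A$ such that $\dom(\cA_t)\subset\cD$ and $\overline{\tr_t(\dom(\cA_t))}=\cF_t$. Put $L_t=(A^*+V_t)|_\cD$. Then $H_t$ is a symmetric extension of the self-adjoint operator $\cA_t+V_t$, so the two coincide. Thus Hypothesis \ref{h2} holds whenever the data in \cite{LS} are differentiable.
\fin\end{remark}

Since $\cF_t$ is Lagrangian, $Q_tJQ_t=0$ and $Q_tJ+JQ_t=J$. Therefore $\dot Q_tJ=-J\dot Q_t$, and this operator is self-adjoint. We introduce the boundary operator
\[
B_t:=(I-Q_t)\tr_t,\qquad\dom(H_t)=\ker(B_t),\qquad\dot B_t=-\dot Q_t\tr_t+(I-Q_t)\dot\tr_t.
\]

\begin{proposition}\label{p1}
The form $\fq_t$ in \eqref{form} is Hermitian, and
\begin{equation}\label{form2}
\fq_t(u,v)=\langle u,\dot L_tv\rangle+\omega(\tr_tu,\dot B_tv),\qquad u,v\in\dom(H_t).
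\end{equation}
For $u\in\dom(H_t)$ and $v\in\dom(H_s)$ one has
\begin{equation}\label{diff}
\langle H_tu,v\rangle-\langle u,H_sv\rangle=\langle u,(L_t-L_s)v\rangle+\omega(\tr_tu,(B_t-B_s)v).
\end{equation}
\end{proposition}

\begin{proof}
The second term in \eqref{form} is Hermitian because $J\dot Q_t$ is self-adjoint. The sum of the other two is Hermitian by the $t$-derivative of \eqref{green}. If $\tr_tu\in\cF_t$, then $\omega(\tr_tu,Q_tx)=0$ for all $x$. Together with $-\omega(x,\dot Q_ty)=\omega(\dot Q_tx,y)$ this gives \eqref{form2}. It also allows us to replace $\tr_tv$ in \eqref{green} by $B_tv=(B_t-B_s)v$, which gives \eqref{diff}.
\end{proof}

Under Hypothesis \ref{h2} we have $R_t(\zeta)\in\cB(\cH,\cD)$ for $\zeta\notin\spec(H_t)$, by the closed graph theorem. We put
\[
K_t(\zeta):=\tr_tR_t(\zeta)\in\cB(\cH,\fH\times\fH),\qquad\nu(t):=\|K_t(\bfi)\|=\|K_t(-\bfi)\|<\infty.
\]
The two norms agree because the Cayley transform of $H_t$ is unitary. The second formula below is a version of the resolvent difference formula \cite[Theorem 3.11]{LS}.

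\begin{proposition}\label{p2}
Assume Hypothesis \ref{h2}. For $\zeta\notin\spec(H_t)\cup\spec(H_s)$ and $v\in\cD$,
\begin{align}
K_t(\bar\zeta)^*J\tr_tv&=R_t(\zeta)(L_t-\zeta)v-v,\label{poisson}\\
R_t(\zeta)-R_s(\zeta)&=-R_t(\zeta)(L_t-L_s)R_s(\zeta)+K_t(\bar\zeta)^*J(B_t-B_s)R_s(\zeta).\label{resdiff}
\end{align}
\end{proposition}

\begin{proof}
Take $u=R_t(\bar\zeta)g$, $g\in\cH$, in \eqref{green}. Since $J^*=-J$, we get
\[
\langle g,v-R_t(\zeta)(L_t-\zeta)v\rangle=-\langle g,K_t(\bar\zeta)^*J\tr_tv\rangle,
\]
which is \eqref{poisson}. Next, $K_t(\bar\zeta)^*JQ_t=0$, so $\tr_t$ may be replaced by $B_t$ in \eqref{poisson}. Taking $v=R_s(\zeta)f$ and using $B_sv=0$ gives \eqref{resdiff}.
\end{proof}

\section{Riccati equation for resolvents}\label{sec3}

In this section we assume Hypothesis \ref{h2}. The right-hand side of the Riccati equation of \cite{LS} is
\begin{equation}\label{W}
\begin{split}
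W_t(\zeta)&:=-R_t(\zeta)\dot L_tR_t(\zeta)+K_t(\bar\zeta)^*\dot Q_tJK_t(\zeta)+K_t(\bar\zeta)^*J\dot\tr_tR_t(\zeta)\\
&\phantom{:}=-R_t(\zeta)\dot L_tR_t(\zeta)+K_t(\bar\zeta)^*J\dot B_tR_t(\zeta).
\end{split}
\end{equation}

\subsection{Expansions along a set of parameters}
We first let $t$ vary in a set on which $\nu$ is bounded.

\begin{theorem}\label{local}
Let $S\subset[0,1]$, suppose that $\nu\le c$ on $S$, and let $t_0$ be an accumulation point of $S$. Then $\nu(t_0)\le c$, and the following assertions hold as $t\to t_0$ in $S\setminus\{t_0\}$.
\begin{enumerate}
\item If $\zeta\notin\spec(H_{t_0})$, then $\zeta\notin\spec(H_t)$ for $t$ near $t_0$, and
\begin{equation}\label{riccati}
\frac{R_t(\zeta)-R_{t_0}(\zeta)}{t-t_0}\to W_{t_0}(\zeta)\quad\text{strongly}.
\end{equation}
The convergence is in norm if $\dot B_{t_0}R_{t_0}(\bfi)$ is compact, or if $K_t(\bfi)\to K_{t_0}(\bfi)$ in norm.
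\item Let $\lambda$ be an isolated eigenvalue of $H_{t_0}$ of multiplicity $m<\infty$, and let $\{u_j\}_{j=1}^m$ be an orthonormal basis of $\ker(H_{t_0}-\lambda)$ that diagonalizes $\fq_{t_0}$. Then the spectrum of $H_t$ near $\lambda$ consists of $m$ eigenvalues, counted with multiplicity, which can be labeled so that
\[
\lambda_j(t)=\lambda+\fq_{t_0}(u_j,u_j)(t-t_0)+o(t-t_0),\qquad1\le j\le m.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Formula \eqref{resdiff} with $s=t_0$ gives $\|R_t(\bfi)-R_{t_0}(\bfi)\|=O(|t-t_0|)$. Hence $R_t(\zeta)\to R_{t_0}(\zeta)$ in norm, uniformly on compact subsets of the resolvent set of $H_{t_0}$. By the identity
\begin{equation}\label{Kid}
K_t(\zeta)=K_t(\bfi)\big(I+(\zeta-\bfi)R_t(\zeta)\big),
\end{equation}
the operators $K_t(\bar\zeta)$ stay bounded. For $v\in\cD$, formula \eqref{poisson} now yields
\[
K_t(\bar\zeta)^*J\tr_{t_0}v=R_t(\zeta)(L_t-\zeta)v-v+o(1)\to K_{t_0}(\bar\zeta)^*J\tr_{t_0}v.
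\]
Since $\tr_{t_0}$ has dense range,
\begin{equation}\label{strong}
K_t(\bar\zeta)^*\to K_{t_0}(\bar\zeta)^*\quad\text{strongly}.
\end{equation}
In particular, $\nu(t_0)\le c$.

(1) Divide \eqref{resdiff}, with $s=t_0$, by $t-t_0$. All factors other than $K_t(\bar\zeta)^*$ converge in norm, so \eqref{strong} gives \eqref{riccati}. If $\dot B_{t_0}R_{t_0}(\bfi)$ is compact, then so is $\dot B_{t_0}R_{t_0}(\zeta)$, and multiplication on the right by a compact operator turns \eqref{strong} into norm convergence. If $K_t(\bfi)$ converges in norm, then so does $K_t(\bar\zeta)$, by \eqref{Kid}.

(2) Let $P_t$ be the Riesz projection of $H_t$ for a small circle around $\lambda$, and put $P=P_{t_0}$. Then $P_t\to P$ and $H_tP_t\to\lambda P$ in norm, so $P_t$ has rank $m$. The operator $U_t:=P_t(PP_tP)^{-1/2}$ maps $\ran(P)$ unitarily onto $\ran(P_t)$, and $U_tw\to w$ for $w\in\ran(P)$. By \eqref{strong},
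\[
\tr_tU_tw=K_t(\bfi)(H_t-\bfi)U_tw\wto K_{t_0}(\bfi)(\lambda-\bfi)w=\tr_{t_0}w.
\]
Consider the self-adjoint operators $M_t:=(t-t_0)^{-1}U_t^*(H_t-\lambda)U_t$ in $\ran(P)$. For $w,v\in\ran(P)$, formulas \eqref{diff} and \eqref{form2} give
\[
\langle PU_tM_tw,v\rangle=\frac{\langle H_tU_tw,v\rangle-\langle U_tw,H_{t_0}v\rangle}{t-t_0}\to\fq_{t_0}(w,v).
\]
Since $PU_t\to I$ on $\ran(P)$, the operators $M_t$ converge to the operator of the form $\fq_{t_0}$ on $\ran(P)$. Therefore their eigenvalues $(\lambda_j(t)-\lambda)/(t-t_0)$, arranged in increasing order, converge as well.
\end{proof}

\begin{remark}
The proof uses differentiability of the data only at $t_0$. Assumption \eqref{LShyp} implies that $K_t(\bfi)\to K_{t_0}(\bfi)$ in norm, cf.\ \cite[Remark 3.17]{LS}. So in that case Theorem \ref{local} gives the Riccati equation and the Hadamard-type formula of \cite{LS}. The passage from a uniform bound to strong differentiability has a parallel in the theory of operator Lipschitz functions, see \cite{AP}.
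\fin\end{remark}

\subsection{Removing the bound}
We recall some real analysis from \cite[Chapters VII, VIII]{S}. A continuous real function $F$ on $[0,1]$ is called ACG if $[0,1]$ is a countable union of sets on each of which $F$ is absolutely continuous. Such functions form a linear space and have an approximate derivative $F'_{\rm ap}$ almost everywhere. If $F'_{\rm ap}\ge0$ almost everywhere, then $F$ is nondecreasing. The {\em Denjoy--Khintchine integral} $\int_a^bp\,dt$ is defined as $F(b)-F(a)$, where $F$ is ACG and $F'_{\rm ap}=p$ almost everywhere. It extends the Lebesgue integral.

\begin{lemma}\label{real}
Let $F:[0,1]\to\bbR$ be continuous, let $p:[0,1]\to\bbR$, and let the closed sets $Z_1,Z_2,\dots$ cover $[0,1]$. Suppose that for each $n$ and each accumulation point $t$ of $Z_n$ the limit
\[
\lim_{Z_n\ni s\to t}\frac{F(s)-F(t)}{s-t}
\]
exists and is finite, and that it equals $p(t)$ for $t$ outside a countable set. Then $F(b)-F(a)=\int_a^bp\,dt$ in the sense of Denjoy and Khintchine, and $\dot F=p$ at all but countably many of the points where $\dot F$ exists. If $p$ has a Lebesgue integrable minorant or majorant, then $p$ is Lebesgue integrable and $F$ is absolutely continuous.
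\end{lemma}

\begin{proof}
The sets $\{t\in Z_n:|F(s)-F(t)|\le k|s-t|\text{ for all }s\in Z_n\}$, $n,k\ge1$, cover $[0,1]$, and $F$ is Lipschitz on each of them. So $F$ is ACG. Almost every $t$ is a density point of some $Z_n$, whence $F'_{\rm ap}=p$ almost everywhere. The assertion on $\dot F$ holds because each $Z_n$ has only countably many isolated points. If $p\ge g$ with $g$ integrable, then $F(t)-\int_0^tg$ is nondecreasing, so its derivative $p-g$ is integrable. Then $F(t)-\int_0^tp$ is ACG with zero approximate derivative, and is thus constant. For a majorant, consider $-F$.
\end{proof}

\begin{theorem}\label{global}
Assume Hypothesis \ref{h2}, and let $\cU$ be the set of points of $[0,1]$ near which $\nu$ is bounded.
\begin{enumerate}
\item The set $\cU$ is open and dense. For $t_0\in\cU$, assertions (1) and (2) of Theorem \ref{local} hold as $t\to t_0$ without restriction.
\item For almost every $t_0\in[0,1]$, they hold as $t\to t_0$ in a closed set which has density one at $t_0$.
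\item Let $f,g\in\cH$, let $\zeta\notin\spec(H_t)$ for all $t$, and suppose that $t\mapsto\langle R_t(\zeta)f,g\rangle$ is continuous. Then, in the sense of Denjoy and Khintchine,
\[
\big\langle(R_b(\zeta)-R_a(\zeta))f,g\big\rangle=\int_a^b\langle W_t(\zeta)f,g\rangle\,dt,\qquad0\le a<b\le1.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The sets $S_n:=\{t:\nu(t)\le n\}$ cover $[0,1]$, and they are closed by the first assertion of Theorem \ref{local}. The set $\cU$ is the union of their interiors, so it is dense by Baire's theorem. Almost every point is a density point of some $S_n$. Thus (1) and (2) follow from Theorem \ref{local} with $S=S_n$. For (3), apply Lemma \ref{real} to the real and imaginary parts of $\langle R_t(\zeta)f,g\rangle$, with $Z_n=S_n$.
\end{proof}

\section{Hadamard-type formulas for eigenvalues}\label{sec4}

Riesz projections are not available for embedded eigenvalues, so we now work directly with eigenvectors. In this section we assume that
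\begin{equation}\label{alt}
\text{either Hypothesis \ref{h2} holds, or Hypothesis \ref{h1} holds and $\cD$ is reflexive.}
\end{equation}
We put $|u|_t:=\|\tr_tu\|$ in the first case and $|u|_t:=\|u\|_\cD$ otherwise.

\subsection{The point spectrum}

\begin{lemma}\label{limit}
Let $t_j\to t$, $\lambda_j\to\lambda$, $u_j\in\ker(H_{t_j}-\lambda_j)$, and $u_j\wto u$ in $\cH$.
\begin{enumerate}
\item If $|u_j|_{t_j}\le c$ for all $j$, then $u\in\ker(H_t-\lambda)$, $|u|_t\le c$ and $\tr_{t_j}u_j\wto\tr_tu$.
\item If $0\ne u\in\ker(H_t-\lambda)$, $\tr_{t_j}u_j\wto\tr_tu$ and $t_j\ne t$ for all $j$, then $(\lambda_j-\lambda)/(t_j-t)$ converges to a real number $\mu$, and
\begin{equation}\label{eigform}
\fq_t(u,v)=\mu\langle u,v\rangle\quad\text{for all }v\in\ker(H_t-\lambda).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Assume Hypothesis \ref{h2}, and let $x$ be the weak limit of a subsequence of $\tr_{t_j}u_j$. Since $Q_{t_j}\to Q_t$ in norm, $x\in\cF_t$. Passing to the limit in \eqref{green} we get
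\[
\lambda\langle u,v\rangle-\langle u,L_tv\rangle=\omega(x,\tr_tv),\qquad v\in\cD.
\]
The right-hand side vanishes for $v\in\dom(H_t)$, so $u\in\ker(H_t^*-\lambda)=\ker(H_t-\lambda)$. Comparison with \eqref{green} now gives $\omega(x-\tr_tu,\tr_tv)=0$ for all $v\in\cD$. Hence $x=\tr_tu$, and (1) follows.

In the reflexive case, $u_j$ is bounded in $\cD$ and has $u$ as its only weak limit point, so $u_j\wto u$ in $\cD$. It remains to pass to the weak limit in $L_{t_j}u_j=\lambda_ju_j$, in $B_{t_j}u_j=0$ and in $\tr_{t_j}u_j$.

(2) By \eqref{diff} and \eqref{form2}, for $v\in\ker(H_t-\lambda)$,
\[
\frac{\lambda_j-\lambda}{t_j-t}\langle u_j,v\rangle=\Big\langle u_j,\frac{L_{t_j}-L_t}{t_j-t}v\Big\rangle+\omega\Big(\tr_{t_j}u_j,\frac{B_{t_j}-B_t}{t_j-t}v\Big)\to\fq_t(u,v).
\]
The choice $v=u$ shows that the quotients converge, and \eqref{eigform} follows.
\end{proof}

We will use the extension theorem of V.~Jarn\'ik, see \cite{CC,M}. It states that if $Z\subset\bbR$ is closed and $f:Z\to\bbR$ has a finite derivative relative to $Z$ at every accumulation point of $Z$, then $f$ extends to a differentiable function on $\bbR$. The next theorem is our main result.

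\begin{theorem}\label{main}
Assume \eqref{alt}. There exist countably many closed sets $Z_n\subset[0,1]$, differentiable functions $f_n:[0,1]\to\bbR$, and a countable set $\cN\subset[0,1]$ with the following properties.
\begin{enumerate}
\item $\spec_{\rm p}(H_t)=\{f_n(t):t\in Z_n\}$ for every $t\in[0,1]$.
\item If $t\in Z_n\setminus\cN$, then $t$ is an accumulation point of $Z_n$, and
\begin{equation}\label{mainf}
\fq_t(u,v)=\dot f_n(t)\langle u,v\rangle\quad\text{for all }u,v\in\ker(H_t-f_n(t)).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
{\bf Step 1.} We cover the eigenvalues by compact graphs. Let $\{e_k\}$ be a dense sequence in the unit sphere of $\cH$, and let $\mathbb B_k:=\{u:\|u-e_k\|\le1/3\}$. No two vectors $u,u'\in\mathbb B_k$ are orthogonal, since
\[
\|u-u'\|^2\le\tfrac49<\tfrac89\le\|u\|^2+\|u'\|^2.
\]
For $k,l\ge1$ define
\[
\Sigma_{k,l}:=\big\{(t,\lambda)\in[0,1]\times[-l,l]:\ |u|_t\le l\text{ for some }u\in\mathbb B_k\cap\ker(H_t-\lambda)\big\}.
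\]
The union of these sets is $\{(t,\lambda):\lambda\in\spec_{\rm p}(H_t)\}$. Each of them is compact, by weak compactness of $\mathbb B_k$ and Lemma \ref{limit}(1). Each contains at most one point with a given $t$, because eigenvectors with different eigenvalues are orthogonal. Hence $\Sigma_{k,l}$ is the graph of a continuous function $f$ on a compact set $Z$.

{\bf Step 2.} We show that $f$ is differentiable relative to $Z$. Let $t_j\to t$ with $t_j\in Z\setminus\{t\}$, and choose eigenvectors $u_j\in\mathbb B_k$ for $f(t_j)$ with $|u_j|_{t_j}\le l$. Along a subsequence, $u_j\wto u\in\mathbb B_k$. By Lemma \ref{limit}, along this subsequence $(f(t_j)-f(t))/(t_j-t)$ converges to a real number $\mu$, and \eqref{eigform} holds with $\lambda=f(t)$. Suppose that another sequence leads to $u'$ and $\mu'$. Since $\fq_t$ is Hermitian,
\begin{equation}\label{same}
\mu\langle u,u'\rangle=\fq_t(u,u')=\mu'\langle u,u'\rangle.
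\end{equation}
As $\langle u,u'\rangle\ne0$, we get $\mu=\mu'$. Thus $f$ has the derivative $\mu$ at $t$ relative to $Z$, and $\mu=\fq_t(u,u)/\|u\|^2$ for some eigenvector $u$. We extend $f$ by Jarn\'ik's theorem and enumerate the pairs $(Z,f)$. This proves (1).

{\bf Step 3.} We show that, outside a countable set of parameters, $\fq_t$ is a multiple of the scalar product on each eigenspace. Consider
\[
X:=\big\{(t,\lambda,u,\tr_tu):0\ne u\in\ker(H_t-\lambda)\big\}\subset[0,1]\times\bbR\times\cH\times(\fH\times\fH)
\]
with the norm topology. This space has a countable base. Let $\cN_0$ be the set of those $t$ for which some element of the base projects onto the single point $t$ under the first coordinate. Clearly $\cN_0$ is countable.

If $t\notin\cN_0$, then every point of $X$ with first coordinate $t$ is a limit of points of $X$ with first coordinates $t_j\ne t$. By Lemma \ref{limit}(2), every nonzero $u\in\ker(H_t-\lambda)$ satisfies \eqref{eigform} with some $\mu=\mu(u)$. By \eqref{same}, $\mu(u)=\mu(u')$ unless $u\perp u'$, and if $u\perp u'$ then $\mu(u)=\mu(u+u')=\mu(u')$. So $\mu$ is constant on the eigenspace.

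Let $\cN$ be the union of $\cN_0$ and the sets of isolated points of all the $Z_n$. For $t\in Z_n\setminus\cN$, Step 2 identifies the constant $\mu$ on $\ker(H_t-f_n(t))$ with $\dot f_n(t)$. This proves (2).
\end{proof}

\subsection{Continuous eigenvalue curves}

\begin{definition}\label{cd}
A function $\lambda:[0,1]\to\bbR$ is {\em countably differentiable} if there are closed sets $Z_1,Z_2,\dots$ covering $[0,1]$ and differentiable functions $f_n:[0,1]\to\bbR$ such that $\lambda=f_n$ on $Z_n$. It is {\em countably smooth} if the $f_n$ can be chosen of class $C^\infty$.
\end{definition}

\begin{theorem}\label{curves}
Assume \eqref{alt}. Let $\lambda:[0,1]\to\bbR$ be continuous with $\lambda(t)\in\spec_{\rm p}(H_t)$ for all $t$. Let $u_t\in\ker(H_t-\lambda(t))$ be arbitrary normalized eigenvectors, and put $p(t):=\fq_t(u_t,u_t)$.
\begin{enumerate}
\item The function $\lambda$ is countably differentiable. In particular, it is differentiable on an open dense set.
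\item One has $\dot\lambda(t)=p(t)$ at all but countably many of the points where $\dot\lambda(t)$ exists.
\item For $0\le a<b\le1$, one has $\lambda(b)-\lambda(a)=\int_a^bp\,dt$ in the sense of Denjoy and Khintchine.
\item If $p$ has a Lebesgue integrable minorant or majorant, then $\lambda$ is absolutely continuous and the integral is a Lebesgue integral. In particular, if $p\ge0$ almost everywhere, then $\lambda$ is nondecreasing.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $Z_n$, $f_n$ and $\cN$ be as in Theorem \ref{main}. The sets $Z_n':=\{t\in Z_n:\lambda(t)=f_n(t)\}$ are closed and cover $[0,1]$. By Baire's theorem the union of their interiors is dense, which proves (1). At an accumulation point $t$ of $Z_n'$ the derivative of $\lambda$ relative to $Z_n'$ is $\dot f_n(t)$. By \eqref{mainf} it equals $p(t)$ if $t\notin\cN$. Now (2)--(4) follow from Lemma \ref{real}.
\end{proof}

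\section{Optimality}\label{sec5}

\subsection{A model on the half-line}
Let $\cH=L^2((0,\infty);\fH)$ and let $A=-d^2/dx^2$ on $H_0^2((0,\infty);\fH)$, so that $\dom(A^*)=H^2((0,\infty);\fH)$. We fix an injective operator $G\in\cB(\fH)$ with dense range and a self-adjoint operator $E$ in $\fH$, and define $\tr=(\Gamma_0,\Gamma_1)$ by
\begin{equation}\label{model}
\begin{gathered}
\cD:=\{u\in\dom(A^*):u'(0)\in G^*\dom(E)\},\\
\Gamma_0u:=(G^*)^{-1}u'(0),\qquad\Gamma_1u:=-Gu(0)+E\Gamma_0u.
\end{gathered}
\end{equation}
Triangular transformations of this kind are a standard source of unbounded traces, cf.\ \cite{BM,DHM}. The space $\cD$ is complete in the norm $\|u\|_{H^2}+\|\Gamma_0u\|+\|E\Gamma_0u\|$. The map $u\mapsto(u(0),u'(0))$ from $H^2$ to $\fH\times\fH$ has a bounded right inverse, so $\cD$ is dense in $\dom(A^*)$ and $\tr$ has dense range. Integration by parts gives \eqref{green} for $L_t=A^*|_\cD$ and $\tr_t=\tr$.

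For a compact self-adjoint operator $\Theta$ in $\fH$, let $\cA^\Theta$ be the restriction of $A^*$ defined by $u'(0)=-\Theta u(0)$. It is an orthogonal sum of scalar Robin operators. Hence it is self-adjoint, and its spectrum consists of $[0,\infty)$ and the eigenvalues $-\kappa^2$, where $\kappa$ runs through the positive eigenvalues of $\Theta$, with the same multiplicities. For $k>\|\Theta\|$, solving the equation gives
\begin{equation}\label{krein}
(\cA^\Theta+k^2)^{-1}=(\cA_D+k^2)^{-1}+\gamma(k-\Theta)^{-1}\gamma^*,\qquad(\gamma y)(x):=e^{-kx}y,
\end{equation}
where $\cA_D$ is the Dirichlet realization. Since $\gamma^*\gamma=(2k)^{-1}I$, the resolvent of $\cA^{\Theta_t}$ is continuous, differentiable or $C^\infty$ in norm exactly when $\Theta_t$ is.

If $\ran(\Theta_t)\subset G^*\dom(E)$, then $\dom(\cA^{\Theta_t})\subset\cD$. If, in addition, the closures $\cF_t$ of $\tr(\dom(\cA^{\Theta_t}))$ form a differentiable family of Lagrangian planes, then we are in the situation of Remark \ref{compare} with $\cA_t=\cA^{\Theta_t}$.

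\subsection{Characterization of eigenvalue curves}
Let $\fH$ have the orthonormal basis $e_0$, $e_k^\pm$, $k\ge1$. In this subsection we take $G=I$ in \eqref{model}, and define $E$ by $Ee_0=0$ and $Ee_k^\pm=ke_k^\mp$.

\begin{theorem}\label{converse}
Let $\lambda:[0,1]\to\bbR$ be continuous and countably differentiable, and let $c>\max\lambda$. There is a differentiable family $Q_t$ such that Hypothesis \ref{h2} holds for $L_t=(A^*+c)|_\cD$ and $\tr_t=\tr$, the resolvent of $H_t$ is norm continuous, and
\[
\spec(H_t)=\{\lambda(t)\}\cup[c,\infty),\quad\text{with $\lambda(t)$ a simple eigenvalue}.
\]
If $\lambda$ is countably smooth, then $Q_t$ can be chosen of class $C^\infty$.

Consequently, a continuous function is an eigenvalue curve of a family satisfying Hypothesis \ref{h2} if and only if it is countably differentiable.
\end{theorem}

\begin{proof}
Put $\kappa:=(c-\lambda)^{1/2}$ and $g:=-1/\kappa$. Then $g=\Psi\circ\lambda$ for some $\Psi\in C^\infty(\bbR)$. Hence $g=g_n$ on $Z_n$, where $g_n:=\Psi\circ f_n$ and $Z_n,f_n$ are as in Definition \ref{cd}.

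{\bf Step 1.} We construct a differentiable path of unit vectors $\varphi_t\in\dom(E)$ such that
\begin{equation}\label{Ephi}
\langle E\varphi_t,\varphi_t\rangle=g(t),\qquad t\in[0,1].
\end{equation}
Let $O_n:=[0,1]\setminus(Z_1\cup\dots\cup Z_{n-1})$ and $d_n:=g_n-g_{n-1}$, with $g_0=0$. If $n$ is the least index such that $t\in Z_n$, then $t$ lies in $O_1,\dots,O_n$ and in no other $O_l$. Therefore
\[
g(t)=\sum_{n:\,t\in O_n}d_n(t).
\]
For each $n$ choose real $C^\infty$ functions whose supports are compact subsets of the open set $O_n$ and are locally finite in $O_n$, and whose squares add up to $1$ on $O_n$. For $O_1=[0,1]$ take the single function $1$. Enumerate all these functions as $\chi_j$, $j\ge1$, and let $n(j)$ be the corresponding index. Let $\varrho_j\in(0,1]$ be the distance from $\operatorname{supp}\chi_j$ to $[0,1]\setminus O_{n(j)}$, with $\varrho_j=1$ if the latter set is empty. Put
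\[
\psi_j(t):=(2k_j)^{-1/2}\chi_j(t)\big(e_{k_j}^++d_{n(j)}(t)e_{k_j}^-\big),\qquad\psi:=\sum_j\psi_j,
\]
where the integers $k_j$ are distinct and so large that $\sup_t\|\psi_j(t)\|\le2^{-j-1}\varrho_j^2$. In the smooth case we also require $\|\psi_j\|_{C^j}\le2^{-j}$, so that $\psi\in C^\infty$.

For each $t$ the sum $\psi(t)$ is finite, $\|\psi(t)\|\le1/2$, and
\[
\langle E\psi(t),\psi(t)\rangle=\sum_j\chi_j(t)^2d_{n(j)}(t)=g(t).
\]
To see that $\psi$ is differentiable at a given $t_0$, split the sum in two. Among the terms with $t_0\in O_{n(j)}$, only finitely many are nonzero in a suitable neighborhood of $t_0$. For the other terms $\varrho_j\le|t-t_0|$ on $\operatorname{supp}\chi_j$, so their sum has norm at most $|t-t_0|^2$. Thus $\psi$ is differentiable, and $\varphi_t:=(1-\|\psi(t)\|^2)^{1/2}e_0+\psi(t)$ satisfies \eqref{Ephi}.

{\bf Step 2.} Let $\Theta_t:=\kappa(t)\langle\cdot,\varphi_t\rangle\varphi_t$. This family is norm continuous and $\ran(\Theta_t)\subset\dom(E)$. For $u\in\dom(\cA^{\Theta_t})$ and $y=u(0)$,
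\[
\Gamma_0u=-\kappa(t)\langle y,\varphi_t\rangle\varphi_t,\qquad\Gamma_1u=-y-\kappa(t)\langle y,\varphi_t\rangle E\varphi_t.
\]
By \eqref{Ephi}, $\langle\Gamma_1u,\varphi_t\rangle=0$. Conversely, if $\alpha\in\bbC$ and $z\perp\varphi_t$, then $y=\alpha E\varphi_t-z$ gives $\tr u=(\alpha\varphi_t,z)$. Hence
\[
\tr(\dom(\cA^{\Theta_t}))=\cF_t:=\bbC\varphi_t\times\varphi_t^\perp.
\]
This plane is Lagrangian, and the projection $Q_t$ onto it is as regular as $\varphi_t$. So $H_t=\cA^{\Theta_t}+c$, and its only eigenvalue below $c$ is the simple eigenvalue $c-\kappa(t)^2=\lambda(t)$.

The last assertion follows from what we have proved and Theorem \ref{curves}(1).
\end{proof}

\begin{example}\label{wrong}
Take $\lambda(t)=t-2$, $c=0$, $Z_1=\{1/2\}$, $f_1\equiv-3/2$, $Z_2=[0,1]$ and $f_2=\lambda$. In the above construction $Q_t$ and $\Theta_t$ are $C^\infty$, so the resolvent is $C^\infty$ in norm. The term of $\psi$ with $n(j)=1$ is constant, and the sum of the others is $O(|t-1/2|^2)$. Hence $\dot Q_{1/2}=0$, so that $\fq_{1/2}=0$ and $W_{1/2}(\zeta)=0$, whereas $\dot\lambda(1/2)=1$. Thus the derivatives of the eigenvalue and of the resolvent exist, and both formulas give the wrong value. The exceptional sets in Theorems \ref{main}(2) and \ref{curves}(2) cannot be omitted.
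\fin\end{example}

\subsection{Exceptional sets}
Let $Z\subset[0,1]$ be any nonempty closed nowhere dense set. Choose pairwise disjoint finite sets $X_m\subset[0,1]\setminus Z$, $m\ge1$, at Hausdorff distance at most $2^{-m}$ from $Z$. Enumerate their union as $\{x_j\}$, and put $c_j=1/m$ for $x_j\in X_m$. Let $r_j$ be one third of the distance from $x_j$ to $Z\cup\{x_i:i\ne j\}$. The intervals $I_j:=[x_j-r_j,x_j+r_j]$ are pairwise disjoint, do not meet $Z$, and accumulate only at $Z$. Also, $c_j\to0$, and for every $z\in Z$ there is a subsequence along which
\begin{equation}\label{peaks}
x_j\to z,\qquad c_j/|x_j-z|\to\infty,\qquad\textstyle\sum c_j=\infty.
\end{equation}

\begin{example}\label{disc}
Let $\Omega$ be the unit disc, $\cH=L^2(\Omega)$, $\cD=H^2(\Omega)$, $\fH=L^2(\partial\Omega)$, $L_t=-\Delta$ and $\tr u=(u|_{\partial\Omega},-\partial_nu)$, where $\partial_n$ is the outward normal derivative. Take $C^\infty$ functions $0\le\chi_j\le1$ supported in $I_j$ with $\chi_j(x_j)=1$, and put
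\[
\varphi_t(\theta):=1+\sum_j(c_j/k_j)^{1/2}\chi_j(t)e^{\bfi k_j\theta},\qquad\cF_t:=\bbC\varphi_t\times\varphi_t^\perp.
\]
We let the positive integers $k_j$ grow so fast that the series converges in $C^\infty([0,1];\fH)$. Then $Q_t$ is $C^\infty$.

Let $w_t$ be the harmonic extension of $\varphi_t$, which is a polynomial. The self-adjoint operator of the Dirichlet form on $H_0^1(\Omega)+\bbC w_t$ has its domain in $H^2(\Omega)$, and it equals $H_t$. The map $t\mapsto w_t$ is continuous in $H^1(\Omega)$, so the lowest eigenvalue $\lambda(t)$ is continuous. For $u=u_0+\alpha w_t$ with $u_0\in H_0^1(\Omega)$, we have
\[
\|\nabla u\|^2=\|\nabla u_0\|^2+2\pi|\alpha|^2\sum_jc_j\chi_j(t)^2,\qquad\|u\|^2\le C(\|\nabla u_0\|^2+|\alpha|^2).
\]
Therefore $\lambda=0$ outside the interiors of the intervals $I_j$, and $\lambda(x_j)\ge c_j/C'$ with $C'$ independent of $j$. By \eqref{peaks}, $\lambda$ is not differentiable at any point of $Z$, and it has unbounded variation near each such point. In particular, the integrand in \eqref{inthad} is not Lebesgue integrable.
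\fin\end{example}

Analyticity of the data does not help. In the last two examples we use \eqref{model} with $E=0$ and the boundary condition $\Gamma_1u=C_t\Gamma_0u$, where $C_t$ is a bounded self-adjoint operator which is an affine function of $t$. Thus $\cF_t$ is the graph of $C_t$, and $Q_t$ is real analytic. Suppose that $C_t$ is injective, that $Y_t:=C_t^{-1}G$ is bounded with dense range, and that $\Theta_t:=G^*Y_t$ is compact. Then $\Theta_t$ is self-adjoint, and
\begin{equation}\label{trY}
\tr u=-(Y_tu(0),Gu(0)),\qquad u\in\dom(\cA^{\Theta_t}).
\end{equation}
These vectors are dense in $\cF_t$, so $H_t=\cA^{\Theta_t}$. We build $C_t$ from the blocks
\[
C^j_t:=\begin{bmatrix}\varepsilon_j&t-x_j\\t-x_j&-\varepsilon_j\end{bmatrix},\qquad(C_t^j)^{-1}=\rho_j(t)^{-2}C_t^j,\qquad\rho_j(t):=\big(\varepsilon_j^2+(t-x_j)^2\big)^{1/2}.
\]

\begin{example}\label{pencil}
Let $x_j,c_j,r_j$ be as above, and put $\varepsilon_j=2^{-j}r_j^2/20$ and $g_j=((c_j\varepsilon_j)^{1/2},0)\in\bbC^2$. In $\fH=\bbC\oplus\bigoplus_j\bbC^2$, with $e_0$ the unit vector of the first summand, define
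\[
C_t:=1\oplus\bigoplus_jC_t^j,\qquad G(a,(y_j)):=\big(a,(\varepsilon_j^3y_j+ag_j)\big).
\]
Each $t$ lies in at most one $I_j$, and $\rho_j(t)\ge r_j$ outside $I_j$. Hence the sum
\[
\sum_j\|(C_t^j)^{-1}g_j\|^2=\sum_jc_j\varepsilon_j\rho_j(t)^{-2}
\]
is finite for every $t$ and is locally bounded outside $Z$. So $Y_t$ is bounded, locally uniformly outside $Z$. The operator $G$ is injective. The ranges of $G$ and $Y_t$ are dense, since they contain every summand $\bbC^2$ and a vector not orthogonal to $e_0$. Multiplying out, we find
\[
\Theta_t=(1+h(t))\langle\cdot,e_0\rangle e_0+\Xi_t,\qquad h:=\sum_jh_j,\qquad h_j(t):=c_j\varepsilon_j^2\rho_j(t)^{-2}.
\]
Here $\Xi_t$ collects the terms with a factor $\varepsilon_j^3$. It is a sum of finite rank operators, the $j$th of which is bounded by $3\varepsilon_j$ together with its $t$-derivative. Thus $\Xi_t$ is compact, $\|\Xi_t\|\le1/4$ and $\|\Xi_t-\Xi_s\|\le|t-s|/4$. The series for $h$ converges uniformly, because $h_j\le c_j$ on $I_j$ and $h_j\le2^{-j}c_j$ elsewhere. Therefore the resolvent of $H_t$ is norm continuous. The largest eigenvalue $\kappa(t)\ge3/4$ of $\Theta_t$ is simple, and $\lambda(t)=-\kappa(t)^2$ is the lowest eigenvalue of $H_t$.

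Let $z\in Z$, and let $y$ be a normalized eigenvector of $\Theta_z$ for $\kappa(z)$. Then $a:=\langle y,e_0\rangle\ne0$, since $\kappa(z)>\|\Xi_z\|$. For $i\ne j$, both $x_j$ and $z$ lie outside $I_i$, so
\[
|h_i(x_j)-h_i(z)|\le2\varepsilon_i^2r_i^{-4}|x_j-z|\le2^{-i}|x_j-z|.
\]
Also, $h_j(x_j)-h_j(z)\ge c_j/2$. It follows that
\[
\kappa(x_j)-\kappa(z)\ge\langle(\Theta_{x_j}-\Theta_z)y,y\rangle\ge|a|^2c_j/2-2|x_j-z|.
\]
By \eqref{peaks}, $\lambda$ is not differentiable at $z$, so $z\notin\cU$ by Theorem \ref{global}(1). On the other hand, \eqref{trY} shows that $\nu$ is locally bounded outside $Z$. Hence $\cU=[0,1]\setminus Z$, and $\lambda$ is differentiable exactly on this set.
\fin\end{example}

\begin{example}\label{nonorm}
Now let $(x_j,\varepsilon_j)$ enumerate the pairs $(l2^{-m},2^{-m})$ with $m\ge2$ and $0\le l\le2^m$. In $\fH=\bigoplus_j\bbC^2$ put $C_t=\bigoplus_jC_t^j$ and $G=\bigoplus_j\varepsilon_jI$. Then $Y_t$ has dense range and $\|Y_t\|\le1$. By \eqref{trY}, $R_t(\bfi)$ is uniformly bounded in $\cB(\cH,\cD)$, and $\cU=[0,1]$. The operator $\Theta_t$ is compact, with blocks $\Theta_t^j=\varepsilon_j^2(C_t^j)^{-1}$ of norm $\varepsilon_j^2/\rho_j(t)$.

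Suppose that $\Theta_t$ is differentiable in norm at some $t_0$. The derivative is then compact and block diagonal, so its blocks tend to zero. There are infinitely many $j$ with $\varepsilon_j\le|x_j-t_0|\le2\varepsilon_j$, and for them
\[
\frac{\|\Theta^j_{x_j}-\Theta^j_{t_0}\|}{|x_j-t_0|}\ge\frac{\varepsilon_j-\varepsilon_j/\sqrt2}{2\varepsilon_j}>\frac18.
\]
This is a contradiction. By \eqref{krein}, the resolvent is nowhere differentiable in norm, so the strong topology in Theorem \ref{global} cannot be replaced by the norm topology. In particular, \eqref{LShyp} fails at every point, while Theorem \ref{global}(1) applies at every point.
\fin\end{example}

\section{Applications}\label{sec6}

\subsection{Regular crossings}
For families with a common domain and compact resolvent, J.~Robbin and D.~Salamon \cite[Section 4]{RS} showed that almost every level is crossed only regularly. Theorem \ref{main} extends this to varying domains and to the whole point spectrum.

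\begin{corollary}\label{cross}
Assume \eqref{alt}. For almost every $\lambda\in\bbR$, the set $\{t:\lambda\in\spec_{\rm p}(H_t)\}$ is countable, and for each $t$ in this set the form $\fq_t$ on $\ker(H_t-\lambda)$ is a nonzero multiple of the scalar product. If $\fq_t(u,u)\ne0$ for every $t$ and every eigenvector $u$ of $H_t$, then this set is countable for every $\lambda\in\bbR$.
\end{corollary}

\begin{proof}
The critical values of a differentiable function of one variable form a null set. Let $\lambda$ be neither a critical value of any $f_n$ nor one of the countably many numbers $f_n(t)$ with $t\in\cN$. If $t\in Z_n$ and $f_n(t)=\lambda$, then $t\notin\cN$ and $\dot f_n(t)\ne0$. So $t$ is isolated in $f_n^{-1}(\lambda)$, and \eqref{mainf} applies. This proves the first assertion. Under the additional assumption, \eqref{mainf} gives $\dot f_n\ne0$ on $Z_n\setminus\cN$. Hence every point of $Z_n\cap f_n^{-1}(\lambda)$ is in $\cN$ or is isolated, whatever $\lambda$ is.
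\end{proof}

\subsection{Robin conditions with measurable coefficients}
Let $\Omega\subset\bbR^d$ be a bounded Lipschitz domain, and let $t\mapsto\theta_t\in L^\infty(\partial\Omega;\bbR)$ be differentiable. Consider the problem
\begin{equation}\label{robin}
-\Delta u=\lambda u\ \text{ in }\Omega,\qquad u\cos\theta_t+\partial_nu\,\sin\theta_t=0\ \text{ on }\partial\Omega,
\end{equation}
in the Hilbert space $\cD:=\{u\in H^1(\Omega):\Delta u\in L^2(\Omega),\ \partial_nu\in L^2(\partial\Omega)\}$. The coefficient $\sin\theta_t$ may vanish or change sign on arbitrary measurable sets, and we do not need to know whether the problem is self-adjoint.

\begin{corollary}
Let $\lambda(t)$ be a continuous eigenvalue curve of \eqref{robin}, with eigenfunctions $u_t\in\cD$ normalized in $L^2(\Omega)$. Then, in the sense of Denjoy and Khintchine,
\[
\lambda(b)-\lambda(a)=-\int_a^b\int_{\partial\Omega}\dot\theta_t\,\big(|u_t|^2+|\partial_nu_t|^2\big)\,d\sigma\,dt.
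\]
If $\dot\theta_t>0$ almost everywhere on $\partial\Omega$ for each $t$, then every such curve is absolutely continuous and strictly decreasing, and every real number is an eigenvalue for only countably many $t$.
\end{corollary}

\begin{proof}
Hypothesis \ref{h1} holds with $L_t=-\Delta$, $\fH=L^2(\partial\Omega)$, $\tr u=(u|_{\partial\Omega},-\partial_nu)$ and $\cF_t=\{(y\sin\theta_t,y\cos\theta_t):y\in\fH\}$, and $\cD$ is reflexive. If $\tr u=(y\sin\theta_t,y\cos\theta_t)$, then $\dot Q_t\tr u=\dot\theta_t(y\cos\theta_t,-y\sin\theta_t)$. Therefore
\[
\fq_t(u,u)=-\int_{\partial\Omega}\dot\theta_t|y|^2\,d\sigma,\qquad|y|^2=|u|^2+|\partial_nu|^2.
\]
For an eigenfunction $y\ne0$, since otherwise its extension by zero would be a nonzero compactly supported solution of $-\Delta u=\lambda u$ in $\bbR^d$. It remains to apply Theorem \ref{curves} and Corollary \ref{cross}.
\end{proof}

\begin{thebibliography}{99}

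\bibitem{AHM} S. Agmon, I. Herbst and S. Maad Sasane, {\em Persistence of embedded eigenvalues}, arXiv:1008.2099.

\bibitem{AP} A. B. Aleksandrov and V. V. Peller, {\em Operator Lipschitz functions}, Russian Math. Surveys 71 (2016), 605--702.

\bibitem{BM} J. Behrndt and T. Micheler, {\em Elliptic differential operators on Lipschitz domains and abstract boundary value problems}, J. Funct. Anal. 267 (2014), 3657--3709.

\bibitem{CCH} F. Cakoni, N. Chaulet and H. Haddar, {\em On the asymptotics of a Robin eigenvalue problem}, arXiv:1307.8381.

\bibitem{CC} M. Ciesielska and K. C. Ciesielski, {\em Differentiable extension theorem: a lost proof of V. Jarn\'ik}, J. Math. Anal. Appl. 454 (2017), 883--890.

\bibitem{CS} M. Curran and S. Sukhtaiev, {\em Hadamard-type formulas for real eigenvalues of canonically symplectic operators}, arXiv:2601.00520.

\bibitem{DHM} V. Derkach, S. Hassi and M. Malamud, {\em Generalized boundary triples, I. Some classes of isometric and unitary boundary pairs and realization problems for subclasses of Nevanlinna functions}, Math. Nachr. 293 (2020), 1278--1327.

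\bibitem{EMR} M. Engelmann, J. S. M{\o}ller and M. G. Rasmussen, {\em Local spectral deformation}, arXiv:1508.03474.

\bibitem{HPW} X. Hu, A. Portaluri and L. Wu, {\em Graph continuity and spectral flow for singular Sturm--Liouville families with varying domains}, arXiv:2611.39470.

\bibitem{K} T. Kato, {\em Perturbation Theory for Linear Operators}, Springer, Berlin, 1980.

\bibitem{KM} A. Kriegl and P. W. Michor, {\em Differentiable perturbation of unbounded operators}, Math. Ann. 327 (2003), 191--201.

\bibitem{LS} Y. Latushkin and S. Sukhtaiev, {\em First-order asymptotic perturbation theory for extensions of symmetric operators}, arXiv:2012.00247.

\bibitem{LS2} Y. Latushkin and S. Sukhtaiev, {\em Resolvent expansions for self-adjoint operators via boundary triplets}, arXiv:2110.07434.

\bibitem{M} J. Ma\v r\'ik, {\em Derivatives and closed sets}, Acta Math. Hungar. 43 (1984), 25--29.

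\bibitem{RS} J. Robbin and D. Salamon, {\em The spectral flow and the Maslov index}, Bull. London Math. Soc. 27 (1995), 1--33.

\bibitem{S} S. Saks, {\em Theory of the Integral}, 2nd ed., Monografie Matematyczne 7, Warsaw, 1937.

\end{thebibliography}

\end{document}
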